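\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Det}{\mathrm{Det}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{The free energy and the phase transition\\ of the polarised IKKT matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the partition function of the $N\times N$ polarised IKKT matrix model with mass parameter $\Omega$, in the eigenvalue form found by Komatsu, Martina, Penedones, Vuignier and Zhao \cite{K2}. We compute its free energy explicitly in the limit $N\to\infty$ with $N\Omega^2$ fixed, and prove that there is exactly one phase transition and that it is of the first order. This confirms the prediction of Hartnoll and Liu \cite{HL2} and determines the critical point and the order parameter. We also prove that, for every $N$, the connected part of the partition function, divided by the $U(1)$ factor, converges as $\Omega\to0$ to the Green--Gutperle value of the undeformed IKKT integral.
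\end{abstract}

\section{Introduction}\label{s:1}

The polarised IKKT model is the integral $\mathcal Z_N(\Omega)=\int e^{-S}\,dX\,d\psi$ over ten Hermitian $N\times N$ matrices $X_I$ and sixteen Grassmann valued matrices $\psi_\alpha$, with
\begin{align*}
S=\Tr\Big[&-\frac14[X_I,X_J]^2-\frac i2\bar\psi\Gamma^I[X_I,\psi]\\
&+\frac{3\Omega^2}{64}X_iX_i+\frac{\Omega^2}{64}X_pX_p
+\frac{i\Omega}{3}\epsilon^{ijk}X_iX_jX_k-\frac{\Omega}{8}\bar\psi\Gamma^{123}\psi\Big].
\end{align*}
Here $i,j,k\le3<p$, the $\Gamma^I$ are ten-dimensional Dirac matrices, and $\Omega>0$. The first line is the action of Ishibashi, Kawai, Kitazawa and Tsuchiya \cite{IKKT}. The second is a supersymmetric mass deformation due to Bonelli \cite{Bo}. The model was proposed in \cite{HL1}, \cite{K1} as a finite-dimensional integral with a gravitational dual.

Supersymmetric localization \cite[(1.6)--(1.8)]{K2} reduces $\mathcal Z_N$ to a one-dimensional gas:
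\begin{equation}\label{loc}
\mathcal Z_N(\Omega)=c_NZ_N(a),\qquad a=\frac{3\Omega^4}{2^{13}},\qquad
c_N=\frac{(2\pi)^{5N^2+N/2}}{\prod_{k=1}^{N-1}k!},
\end{equation}
\begin{equation}\label{Z}
Z_N(a)=\sum_{k\ge1}\frac1{k!}\sum_{n_1+\dots+n_k=N}\int_{\R^k}
\prod_{i=1}^k w_{n_i}e^{\frac{3a}{4}(n_i^3-n_i)-an_ix_i^2}
\prod_{i<j}e^{-V_{n_in_j}(x_i-x_j)}\,dx .
\end{equation}
The $n_i$ are positive integers, and
\begin{align}\label{w}
w_n&=\frac{4}{3\pi n}\prod_{J=1}^{n-1}\Big(\frac{3J+2}{3J+1}\Big)^3,\\
e^{-V_{nm}(x)}&=\prod_{J\in\J_{nm}}
\frac{\big((3J)^2+x^2\big)\big((3J+2)^2+x^2\big)^3}{\big((3J+3)^2+x^2\big)\big((3J+1)^2+x^2\big)^3},\label{V}\\
\J_{nm}&=\Big\{\frac{|n-m|}2,\ \frac{|n-m|}2+1,\ \dots,\ \frac{n+m}2-1\Big\}.\notag
\end{align}
The particle $(x_i,n_i)$ is called a (fuzzy) sphere of size $n_i$. It corresponds to an $n_i$-dimensional irreducible representation of $su(2)$, and $x_i/8$ is the modulus used in \cite{K2}. The derivation of (\ref{loc}) belongs to the physics literature and we do not reprove it. As in \cite{HL2}, formula (\ref{Z}) is our starting point, and all our theorems are statements about $Z_N(a)$.

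For large $a$ the cubic term in (\ref{Z}) favours one sphere of size $N$. For small $a$ the entropy favours $N$ distant spheres of size one. Hartnoll and Liu \cite{HL2} observed that the two effects compete when
\begin{equation}\label{g}
g=\Big(\frac{3\Omega^2N}{2^8}\Big)^2=\frac{3aN^2}{8}
\end{equation}
is of order one, and predicted a first order phase transition as $N\to\infty$. They found the asymptotic behaviour for $g\to0$ and $g\to\infty$, where the interaction can be neglected, and evaluated (\ref{Z}) numerically for $N\le 40$. Extrapolation gave a critical value near $0.58$. As they point out, their data do not exclude a transition of higher order.

The difficulty for $g\sim1$ is that the gas has a density of order one. It has infinitely many species, its interaction has both signs and infinite range, and there is no small parameter. The mean field equations of \cite{K2} describe a different regime, in which the density is large. The aim of this paper is to solve the model for all $g\in(0,\infty)$.

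Our method is to cut the line at points where the gas is not too dense, and to close each piece into a circle. The periodic gas obtained in this way has the same partition function as the Witten index of the BMN matrix quantum mechanics \cite{Ch}, summed over all vacua. This sum is known in closed form (see \cite{KLP} and Proposition \ref{p:circle} below). It gives the exact pressure of the gas at every density.

To state the results, set
\begin{equation}\label{phi}
\sigma(n)=\sum_{d|n}\frac1{d^2},\qquad
\varphi(\mu)=\sqrt{\frac{2}{3\pi}}\,\sum_{n\ge1}\frac{\sigma(n)}{\sqrt n}\,e^{-n\mu},\quad \mu>0,
\end{equation}
and, for $\alpha,\beta\in[0,1]$,
\begin{equation}\label{F}
s_g(\beta)=\inf_{\mu>0}\Big\{\mu\beta+\frac{\varphi(\mu)}{\sqrt g}\Big\},\qquad
F_g(\alpha)=2g\alpha^3+s_g(1-\alpha).
\end{equation}
The function $s_g$ is finite, concave and upper semicontinuous, hence continuous on $[0,1]$. Our first theorem gives the free energy.

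\begin{theorem}\label{t:1}
For every $g>0$,
\begin{equation}\label{f}
\lim_{N\to\infty}\frac1N\log Z_N\Big(\frac{8g}{3N^2}\Big)=f(g):=\max_{0\le\alpha\le1}F_g(\alpha).
\end{equation}
\end{theorem}

The integrand in (\ref{Z}) is nonnegative, so it defines a random partition $n_{(1)}\ge n_{(2)}\ge\dots$ of $N$, which we extend by zeros. The second theorem describes the phases.

\begin{theorem}\label{t:2}
There is $g_c\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] For $g\ne g_c$ the maximum in (\ref{f}) is attained at a single point $\alpha(g)$, and
\begin{equation}\label{f.expl}
f(g)=\mu+\frac{\varphi(\mu)}{\sqrt g}-\frac23\,\mu\,\alpha(g).
\end{equation}
If $g<g_c$, then $\alpha(g)=0$ and $\mu$ is the root of $-\varphi'(\mu)=\sqrt g$. If $g>g_c$, then $\mu$ is the larger of the two roots of
\begin{equation}\label{T}
\sqrt{\mu/6}-\varphi'(\mu)=\sqrt g,
\end{equation}
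and $\alpha(g)=\sqrt{\mu/(6g)}\in(0,1)$.
\item[(ii)] The function $f$ is continuous, and it is real analytic on $(0,g_c)$ and on $(g_c,\infty)$. The limit $\alpha_c=\alpha(g_c+0)$ is positive, and
\[
f'(g_c+0)-f'(g_c-0)\ge2\alpha_c^3>0 .
\]
\item[(iii)] If $g\ne g_c$ and $a=8g/(3N^2)$, then in probability
\[
\frac{n_{(1)}}N\to\alpha(g),\qquad \frac{n_{(2)}}N\to0,\qquad
\frac1{N^3}\sum_i(n_i^3-n_i)\to\alpha(g)^3 .
\]
\end{enumerate}
\end{theorem}

The point $g_c$ is found by equating the two expressions (\ref{f.expl}). Numerical evaluation of the series, which is not used in the proofs, gives
\[
g_c\approx0.597,\qquad \alpha_c\approx0.98 .
\]
The last quantity in (iii) is, up to normalization, the Casimir order parameter of \cite{HL2}. Notice that $\alpha(g)<1$ for all $g$. Thus above the transition the large sphere coexists with a gas which carries a positive fraction of the rank, and the irreducible representation $n_{(1)}=N$ itself has exponentially small probability.

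Our last result concerns the limit $\Omega\to0$ at fixed $N$. The undeformed $SU(N)$ integral converges \cite{AW}. Its value, conjectured by Green and Gutperle \cite{GG} and derived by Moore, Nekrasov and Shatashvili \cite{MNS}, with the prefactor of \cite{KNS}, is (see \cite[(2.4)]{K2})
\begin{equation}\label{IKKT}
\mathcal Z_N^{\mathrm{IKKT}}=\frac{(2\pi)^{(10N+11)(N-1)/2}}{\sqrt N\prod_{k=1}^{N-1}k!}\,\sigma(N).
\end{equation}
However, it was found in \cite{K2} that the deformed $SU(N)$ integral $\mathcal Z_N(\Omega)/\mathcal Z_1(\Omega)$ diverges as $\Omega\to0$ for $N\ge2$. It was conjectured there that (\ref{IKKT}) can be recovered by closing the contours of integration in the complex plane. We show that it can be recovered from the real integrals (\ref{Z}), with no contour prescription. Define the connected parts $Z_N^c$ by the identity of formal power series
\[
\sum_{N\ge1}Z_N^c(a)\,q^N=\log\Big(1+\sum_{N\ge1}Z_N(a)\,q^N\Big).
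\]

\begin{theorem}\label{t:3}
For every fixed $N$, as $\Omega\to0$,
\[
\frac{c_NZ_N^c(a)}{c_1Z_1(a)}=\mathcal Z_N^{\mathrm{IKKT}}+O(\Omega^4).
\]
\end{theorem}

A generating function in the rank for this model is also considered in \cite{NVV}. The use of Mayer expansions for integrals of the type in \cite{MNS} goes back to \cite{NS}.

In Section \ref{s:2} we introduce the periodic gas and compare it with the gas on an interval. Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} are proved in Sections \ref{s:3}, \ref{s:4} and \ref{s:5}. The Appendix contains a proof of the formula for the periodic partition function.

\section{The periodic gas}\label{s:2}

A configuration is a finite collection $X=\{(x_i,n_i)\}_{i=1}^k$ of spheres. We write
\[
M(X)=\sum_i n_i,\qquad H(X)=\sum_{i<j}V_{n_in_j}(x_i-x_j),
\]
and, for $I\subset\R$,
\[
\int_I\Phi(X)\,dX=\sum_{k\ge0}\frac1{k!}\sum_{n_1,\dots,n_k\ge1}\int_{I^k}\Phi(X)\prod_{i=1}^k w_{n_i}\,dx_i .
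\]
If the spheres are divided into classes by position or by size, then $dX$ is the product of the corresponding measures for the classes. The product over $J$ in (\ref{w}) lies between $1$ and $\exp\sum_{J<n}J^{-1}\le en$, so
\begin{equation}\label{w.b}
1/(3n)\le w_n\le2 .
\end{equation}

We need bounds on the potential which are uniform in the sizes.

\begin{lemma}\label{l:V}
There is an absolute constant $C_0$ such that for all $n,m$
\begin{align}
V_{nm}(x)&\ge-\frac{C_0}{(1+|x|+|n-m|)^2},\qquad x\in\R,\label{V1}\\
|V_{nm}(x)|&\le\frac{C_0}{(1+|x|)^2},\qquad |x|\ge1.\label{V2}
\end{align}
For fixed $n,m$ we also have $V_{nm}(x)=O(x^{-4})$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{V}), $V_{nm}=\sum_{J\in\J_{nm}}v_J$, where $v_J(x)$ is the third difference of $y\mapsto\log(x^2+y^2)$ at $y=3J$. Hence, for $(x,J)\ne(0,0)$,
\[
v_J(x)=4\int_{[0,1]^3}\Re\,(3J+s_1+s_2+s_3+ix)^{-3}\,ds,\qquad
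|v_J(x)|\le4(x^2+9J^2)^{-3/2}.
\]
Put $r^2=x^2+\frac94(n-m)^2$. If $n\ne m$ or $|x|\ge1$, then $r\ge1$ and
\[
|V_{nm}(x)|\le4\sum_{j\ge0}(r^2+9j^2)^{-3/2}\le Cr^{-2}.
\]
If $n=m$ and $|x|<1$, then $\sum_{J\ge1}|v_J|$ is bounded and $v_0$ is bounded from below. This gives (\ref{V1}) and (\ref{V2}). The last assertion follows from $\Re(y+ix)^{-3}=(y^3-3yx^2)/(x^2+y^2)^3$.
\end{proof}

For $L\ge1$ define the periodic energy by adding the interaction with all images:
\begin{equation}\label{HL}
H_L(X)=H(X)+\sum_{r\ge1}\sum_{i,j}V_{n_in_j}(x_i-x_j+rL).
\end{equation}
Equivalently,
\begin{equation}\label{HL2}
H_L(X)=\sum_{i<j}V^L_{n_in_j}(x_i-x_j)+\sum_i\sum_{r\ge1}V_{n_in_i}(rL),\qquad
V^L_{nm}(x)=\sum_{r\in\Z}V_{nm}(x+rL).
\end{equation}
So $H_L$ is invariant under rotations of the circle $\R/L\Z$. Set
\[
\Xi_L(q)=\int_{[0,L]}q^{M(X)}e^{-H_L(X)}\,dX .
\]

\begin{proposition}\label{p:circle}
Let $u=e^{-2\pi/L}$ and $b(u)=(1+u)^3/(1-u^3)$. Then for $0\le q<1$
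\begin{equation}\label{circle}
\Xi_L(q)=\exp\Big\{\sum_{r\ge1}\frac{b(u^r)}{r}\,\frac{q^r}{1-q^r}\Big\}.
\end{equation}
\end{proposition}

We do not claim this formula as new. The coefficients of $\Xi_L$ are the total BMN indices of \cite{Ch} at equal fugacities (see (\ref{QN})). A closed form for those was obtained by Komatsu, Lee and Patel \cite{KLP} from the assumed agreement with a supergravity index. Since we need (\ref{circle}) unconditionally, we deduce it in the Appendix from a theorem of Okounkov \cite{Ok}.

The function $b(e^{-y})-8/(3y)$ is bounded on $(0,\infty)$. Therefore (\ref{circle}) implies
\begin{equation}\label{P}
|\log\Xi_L(q)-LP(q)|\le C(q),\qquad
P(q)=\frac4{3\pi}\sum_{r\ge1}\frac{q^r}{r^2(1-q^r)}=\frac4{3\pi}\sum_{n\ge1}\sigma(n)q^n,
\end{equation}
where $C(q)$ is finite and increasing on $[0,1)$ and does not depend on $L$. Thus $P$ is the pressure of the gas. It is related to (\ref{phi}) by
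\begin{equation}\label{Pphi}
\int_\R P\big(e^{-\mu-8gy^2/3}\big)\,dy=\frac{\varphi(\mu)}{\sqrt g}.
\end{equation}

The cost of cutting a configuration at a point $s$ is controlled by
\[
D(s,X)=\sum_i\frac1{1+|x_i-s|}.
\]
Indeed, if $x\le s\le y$, then $(1+y-x)^2\ge(1+s-x)(1+y-s)$. Hence
\begin{equation}\label{cut}
\sum_{i,j:\ x_i<s\le x_j}\frac1{(1+|x_i-x_j|)^2}\le D(s,X)^2 .
\end{equation}
The same quantity controls the cost of closing an interval into a circle.

\begin{lemma}\label{l:close}
Let $X$ be a configuration in $[s,s']$, where $\ell=s'-s\ge1$, and suppose that $D(s,X)\le B$ and $D(s',X)\le B$. Then, with an absolute constant $C$,
\[
H_{\ell+1}(X)-CB^2\le H(X)\le H_\ell(X)+CB^2 .
\]
\end{lemma}

\begin{proof}
Let $L\in\{\ell,\ell+1\}$ and $y_{ij}=(x_i-s)+(s'-x_j)$. Since $1+y_{ij}\le3\ell$, for $r\ge1$ we have
\[
1+x_i-x_j+rL\ge1+y_{ij}+(r-1)\ell\ge r(1+y_{ij})/3 .
\]
Also $(1+y_{ij})^2\ge(1+x_i-s)(1+s'-x_j)$. Hence
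\[
\sum_{r\ge1}\sum_{i,j}(1+|x_i-x_j+rL|)^{-2}\le CB^2 .
\]
For $L=\ell$ apply (\ref{V1}) to (\ref{HL}). For $L=\ell+1$ all the arguments $x_i-x_j+rL$ are at least $1$, and we apply (\ref{V2}).
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:3}

In this section $a=8g/(3N^2)$, so that $\frac{3a}4N^3=2gN$. The constants in $O(\cdot)$ may depend on $g$ and on the fixed parameters $\mu,\varepsilon,\delta$, but not on $N$ or $X$.

We begin with an upper bound for the gas without the cubic term.

\begin{lemma}\label{l:gas}
For $\mu>0$ let
\[
Y_N(\mu)=\int_\R\mathbf 1_{M(X)\le N}\exp\Big\{-H(X)-\sum_in_i(\mu+ax_i^2)\Big\}dX .
\]
Then $\limsup_{N\to\infty} N^{-1}\log Y_N(\mu)\le\varphi(\mu)/\sqrt g$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and consider the disjoint windows
\[
\pm\big[\varepsilon N(1+\varepsilon)^{j},\ \varepsilon N(1+\varepsilon)^{j+1}\big),\qquad 0\le j\le j_N,
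\]
where $j_N=O(\log N)$ is the first index with $\varepsilon N(1+\varepsilon)^{j}\ge N^3$. Each window contains $\lfloor\varepsilon^2N\rfloor$ consecutive integers. A configuration with $M(X)\le N$ has at most $N$ spheres, so the average of $D(s,X)$ over these integers is $O(\log N)$. Thus, for large $N$, each window contains an integer $s$ with
\begin{equation}\label{good}
D(s,X)\le\log^2N .
\end{equation}
There are $e^{O(\log^2N)}$ ways to choose one integer in every window. It is therefore enough to fix such a choice, and to bound, uniformly in the choice, the integral over those $X$ which satisfy (\ref{good}) at all the chosen points.

The chosen points divide the line into $O(\log N)$ bounded intervals $I$ and an outer part contained in $\{|x|\ge N^3\}$. Let $X_I$ and $X_{out}$ be the corresponding parts of $X$. By (\ref{V1}), (\ref{cut}) and Lemma \ref{l:close},
\begin{equation}\label{split}
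H(X)\ge H(X_{out})+\sum_IH_{|I|+1}(X_I)-O(\log^5N).
\end{equation}
If $X_{out}$ has $k\le N$ spheres, then $H(X_{out})\ge-C_0Nk$. So the integral over $X_{out}$ is at most
\[
\exp\Big\{e^{C_0N}\sum_{n\ge1}w_ne^{-n\mu}\int_{|x|\ge N^3}e^{-ax^2}dx\Big\}=1+o(1).
\]
For a bounded interval put $x_I=\inf_{x\in I}|x|$ and $q_I=e^{-\mu-ax_I^2}$. By (\ref{P}), the integral over $X_I$ is at most
\[
\Xi_{|I|+1}(q_I)\le\exp\{|I|P(q_I)+O(1)\}.
\]
The interval containing $0$ has length at most $4\varepsilon N$. Any other interval lies in two adjacent windows, so $x_I\ge|x|(1+\varepsilon)^{-2}$ for all $x\in I$. Since $P$ is increasing, (\ref{Pphi}) gives
\[
\frac1N\sum_I|I|P(q_I)\le4\varepsilon P(e^{-\mu})+(1+\varepsilon)^2\frac{\varphi(\mu)}{\sqrt g}.
\]
It remains to let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\medskip\noindent\textit{Upper bound.}
Fix $\delta\in(0,1)$ and call a sphere large if its size exceeds $\delta N$. Let $Z_N(m,n)$ be the part of (\ref{Z}) in which the large spheres have total size $m$ and $n_{(1)}=n$. Put
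\[
\alpha=m/N,\qquad \theta=\min(m,n)/N\le\alpha .
\]
There are at most $1/\delta$ large spheres. Each of them has at most $2/\delta$ partners of size greater than $\delta N/2$. By (\ref{V1}), its interaction with any other partner is at least $-4C_0(\delta N)^{-2}$. Hence the total energy of the pairs which contain a large sphere is bounded from below by a constant. For the cubic term we have
\[
\frac{3a}4\sum_i(n_i^3-n_i)\le2gN(\theta^2\alpha+\delta^2).
\]
After these two estimates the large spheres are decoupled from the rest. By (\ref{w.b}), the sum over their sizes and the integral over their positions give a factor $N^{O(1)}$. The other spheres have total size $N-m$, so they contribute at most $e^{\mu(N-m)}Y_N(\mu)$, for any $\mu>0$.

Since $s_g$ is continuous on $[0,1]$, there is a finite set of values of $\mu$ on which the infimum in (\ref{F}) is attained up to $\delta$ for all $\beta\in[0,1]$. Applying Lemma \ref{l:gas} to these values, we get, uniformly in $m$ and $n$,
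\begin{equation}\label{upper}
\frac1N\log Z_N(m,n)\le F_g(\alpha)-2g\alpha(\alpha^2-\theta^2)+(2g+1)\delta+o(1).
\end{equation}
There are $O(N^2)$ pairs $(m,n)$, and $\delta$ is arbitrary. Hence $\limsup N^{-1}\log Z_N\le f(g)$.

\medskip\noindent\textit{Lower bound.}
By the continuity of $F_g$ it suffices to prove $\liminf N^{-1}\log Z_N\ge F_g(\alpha)$ for $\alpha\in(0,1)$. The function $-\varphi'$ decreases from $\infty$ to $0$, so there is $\mu>0$ with $-\varphi'(\mu)=(1-\alpha)\sqrt g$. By the convexity of $\varphi$,
\begin{equation}\label{Fmu}
F_g(\alpha)=2g\alpha^3+\mu(1-\alpha)+\varphi(\mu)/\sqrt g .
\end{equation}
Let $1/\varepsilon$ be a large integer. For $-\varepsilon^{-2}\le j<\varepsilon^{-2}$ put
\[
I_j=[\,j\varepsilon N+2,\ (j+1)\varepsilon N-2\,],\qquad
q_j=\exp\Big\{-\mu-\frac{8g}3\varepsilon^2\max(|j|,|j+1|)^2\Big\}.
\]
The intervals have length $L=\varepsilon N-4$, the numbers $q_j$ do not depend on $N$, and $e^{-ax^2}\ge e^\mu q_j$ on $I_j$. By (\ref{Pphi}) and its derivative in $\mu$, as $\varepsilon\to0$,
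\begin{equation}\label{riem}
p_\varepsilon:=\varepsilon\sum_jP(q_j)\to\frac{\varphi(\mu)}{\sqrt g},\qquad
\beta_\varepsilon:=\varepsilon\sum_jq_jP'(q_j)\to1-\alpha .
\end{equation}
We take $\varepsilon$ so small that $\beta_\varepsilon<1$.

Consider the probability measure $\Xi_L(q_j)^{-1}q_j^{M(X)}e^{-H_L(X)}dX$ on configurations in $I_j$. For $\tau=\pm L^{-1/2}$, (\ref{P}) and Taylor's formula give
\[
\mathbb E\exp\big\{\tau\big(M-Lq_jP'(q_j)\big)\big\}
=\frac{\Xi_L(q_je^\tau)}{\Xi_L(q_j)}\,e^{-\tau Lq_jP'(q_j)}=O(1).
\]
In particular $\mathbb EM=O(L)$. By rotation invariance the mean density of spheres is constant on $I_j$, and so it is $O(1)$. Hence $\mathbb E D(s,X)=O(\log N)$ at both endpoints $s$ of $I_j$. Let $\mathcal G_j$ be the set of configurations in $I_j$ which satisfy (\ref{good}) at both endpoints and have $|M-Lq_jP'(q_j)|\le N^{2/3}$. By Markov's inequality its probability tends to $1$. Lemma \ref{l:close} and (\ref{P}) now yield
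\begin{equation}\label{Gj}
\int_{I_j}\mathbf 1_{\mathcal G_j}(X)\,q_j^{M(X)}e^{-H(X)}dX\ge\exp\{\varepsilon NP(q_j)-o(N)\}.
\end{equation}

We restrict (\ref{Z}) to the configurations which consist of some $X_j\in\mathcal G_j$ for every $j$, and of one more sphere, located in $[-1,1]$, of size
\[
n_0=N-\sum_jM(X_j)=N(1-\beta_\varepsilon)+o(N).
\]
Spheres from different parts are at distance at least $1$. For $j<j'$, $x\in I_j$ and $y\in I_{j'}$, we have $(1+y-x)^2\ge(1+s-x)(1+y-s')$, where $s$ is the right endpoint of $I_j$ and $s'$ is the left endpoint of $I_{j'}$. So by (\ref{V2}) and (\ref{good}) the interaction of $X_j$ with $X_{j'}$ is $O(\log^4N)$. In the same way the interaction of $X_j$ with the additional sphere is $O(\log^2N)$.

We keep the cubic term of the additional sphere and drop the other cubic terms, which are nonnegative. Then (\ref{w.b}) and (\ref{Gj}) give
\[
\liminf_{N\to\infty}\frac1N\log Z_N\ge2g(1-\beta_\varepsilon)^3+\mu\beta_\varepsilon+p_\varepsilon .
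\]
By (\ref{riem}) and (\ref{Fmu}) the right side tends to $F_g(\alpha)$ as $\varepsilon\to0$. \hfill$\square$

\section{Proof of Theorem \ref{t:2}}\label{s:4}

For $\beta\in(0,1]$ the infimum in (\ref{F}) is attained at the root $\mu_g(\beta)$ of $-\varphi'(\mu)=\beta\sqrt g$. This root is real analytic and decreasing in $\beta\sqrt g$, and it tends to $\infty$ as $\beta\sqrt g\to0$. We have $s_g(0)=0$ and
\begin{equation}\label{ds}
\partial_\beta s_g(\beta)=\mu_g(\beta),\qquad
\partial_gs_g(\beta)=-\frac{\varphi(\mu_g(\beta))}{2g^{3/2}} .
\end{equation}
Set $\Delta(g,\alpha)=F_g(\alpha)-F_g(0)$. Since $\varphi$ is positive and decreasing, and $s_g$ is concave, (\ref{ds}) implies
\begin{equation}\label{Delta}
\partial_g\Delta(g,\alpha)\ge2\alpha^3,\qquad \Delta(g,\alpha)\le2g\alpha^3-\alpha\mu_g(1).
\end{equation}
Thus $\max_\alpha\Delta(g,\alpha)$ is continuous and nondecreasing in $g$, vanishes for small $g$, and tends to $\infty$ as $g\to\infty$. Define $g_c$ as its largest zero.

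If $g<g_c$ and $\alpha>0$, then $\Delta(g,\alpha)<\Delta(g_c,\alpha)\le0$. So $\alpha=0$ is the only maximum point, and $f(g)=F_g(0)$ is analytic and is given by (\ref{f.expl}). If $g>g_c$, then by (\ref{Delta}) every maximum point satisfies $2g\alpha^2>\mu_g(1)$. Letting $g\downarrow g_c$, we see that $F_g$ has a positive maximum point for every $g\ge g_c$.

Let us find this point. Put $T(\mu)=\sqrt{\mu/6}-\varphi'(\mu)$ and use the variable $\mu=\mu_g(1-\alpha)$, which increases from $\mu_g(1)$ to $\infty$ as $\alpha$ goes from $0$ to $1$. Then $\alpha\sqrt g=\sqrt g+\varphi'(\mu)$ and $F_g'(\alpha)=6g\alpha^2-\mu$. Therefore
\begin{equation}\label{sign}
\mathrm{sign}\,F_g'(\alpha)=\mathrm{sign}\,\big(\sqrt g-T(\mu)\big).
\end{equation}
We have $T(0+)=T(\infty)=\infty$ and
\[
\sqrt\mu\,T'(\mu)=\frac1{2\sqrt6}-\sqrt\mu\,\varphi''(\mu).
\]
On $[1/2,\infty)$ every function $\sqrt\mu\,e^{-n\mu}$ strictly decreases, so $\sqrt\mu\,\varphi''(\mu)$ strictly decreases to $0$. For $\mu\le1/2$ we have $\sum_n ne^{-n\mu}=(2\sinh(\mu/2))^{-2}\ge(2\mu)^{-2}$, and hence
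\[
\sqrt\mu\,\varphi''(\mu)\ge\sqrt{\frac2{3\pi}}\,\frac1{4\mu^{3/2}}\ge\frac1{\sqrt{3\pi}}>\frac1{2\sqrt6}.
\]
So there is $\mu_*$ such that $T'<0$ on $(0,\mu_*)$ and $T'>0$ on $(\mu_*,\infty)$.

If $\sqrt g\le T(\mu_*)$, then $F_g$ is strictly decreasing by (\ref{sign}). Hence $\sqrt{g_c}>T(\mu_*)$. If $\sqrt g>T(\mu_*)$, then (\ref{T}) has exactly two roots $\mu_-<\mu_+$. Both exceed $\mu_g(1)$, because $-\varphi'<T$. By (\ref{sign}), $F_g$ decreases up to $\mu_-$, increases up to $\mu_+$, and decreases afterwards. Thus for $g\ge g_c$ the only positive maximum point corresponds to $\mu_+$. It satisfies $6g\alpha^2=\mu_+$ and $\alpha<1$. Substituting $2g\alpha^3=\alpha\mu_+/3$ into (\ref{Fmu}), we get (\ref{f.expl}). This proves (i).

Since $T'(\mu_+)>0$, the root $\mu_+$ is analytic in $g$ on a neighbourhood of $[g_c,\infty)$. This gives the analyticity of $f$ on $(g_c,\infty)$, the existence of $f'(g_c+0)$, and the existence of $\alpha_c>0$ with $\Delta(g_c,\alpha_c)=0$. The difference $f(g)-F_g(0)$ vanishes for $g\le g_c$, while for $g>g_c$ we have by (\ref{Delta})
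\[
f(g)-F_g(0)\ge\Delta(g,\alpha_c)\ge2\alpha_c^3(g-g_c).
\]
As $F_g(0)$ is analytic on $(0,\infty)$, this proves (ii).

Finally, let $g\ne g_c$ and $\eta>0$. The function $F_g(\alpha)-2g\alpha(\alpha^2-\theta^2)$ is continuous on the triangle $0\le\theta\le\alpha\le1$, and it takes its maximal value $f(g)$ only at $\theta=\alpha=\alpha(g)$. Hence there is $c>0$ such that it is at most $f(g)-c$ unless
\begin{equation}\label{near}
|\alpha-\alpha(g)|<\eta,\qquad|\theta-\alpha(g)|<\eta .
\end{equation}
Take $\delta<\eta$ with $(2g+1)\delta<c/2$. By (\ref{upper}) and Theorem \ref{t:1}, (\ref{near}) holds outside an event of exponentially small probability. By the definition of $\alpha$ and $\theta$,
\[
|n_{(1)}/N-\theta|\le\delta,\qquad n_{(2)}/N\le\max(\delta,\alpha-\theta).
\]
This gives the first two limits in (iii). The third follows from $\sum_{i\ge2}n_{(i)}^3\le Nn_{(2)}^2$. \hfill$\square$

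\section{Proof of Theorem \ref{t:3}}\label{s:5}

Here $N$ is fixed, and constants may depend on it. For $\mathbf n=(n_1,\dots,n_k)$ let
\[
U_{\mathbf n}(x)=\sum_{\gamma}\prod_{\{i,j\}\in\gamma}\big(e^{-V_{n_in_j}(x_i-x_j)}-1\big),
\]
where $\gamma$ runs over the connected graphs on $\{1,\dots,k\}$. By Mayer's formula (see \cite[Chapter 4]{Ru}), $Z_N^c$ is obtained from (\ref{Z}) by replacing $\prod_{i<j}e^{-V_{n_in_j}}$ with $U_{\mathbf n}$. By Lemma \ref{l:V},
\[
|e^{-V_{nm}(x)}-1|\le C(1+|x|)^{-4},\qquad n,m\le N .
\]
Choosing a spanning tree in each $\gamma$, we see that $|U_{\mathbf n}(x)|(1+|x|^2)$ is integrable over the hyperplane $x_1=0$.

Write $\sum n_ix_i^2=N\bar x^2+\sum n_i(x_i-\bar x)^2$ with $\bar x=N^{-1}\sum n_ix_i$, and integrate over the common translation of all $x_i$. We get
\begin{equation}\label{bN}
Z_N^c(a)=\sqrt{\frac{\pi}{aN}}\,\big(B_N+O(a)\big),\qquad
B_N=\sum_k\frac1{k!}\sum_{n_1+\dots+n_k=N}\prod_iw_{n_i}\int_{x_1=0}U_{\mathbf n}\,dx_2\dots dx_k .
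\end{equation}

Now apply Mayer's formula to the periodic gas (\ref{HL2}). By rotation invariance, the coefficient of $q^N$ in $L^{-1}\log\Xi_L(q)$ is given by the same expression as $B_N$, with $\R$ replaced by $\R/L\Z$, $V$ by $V^L$, and $w_n$ by $w_n\exp\{-\sum_{r\ge1}V_{nn}(rL)\}$. For $L\ge2$ and $|x|\le L/2$, (\ref{V2}) gives $V^L_{nm}(x)=V_{nm}(x)+O(L^{-2})$, and hence $|e^{-V^L_{nm}(x)}-1|\le C(1+|x|)^{-2}$. For each graph we take the differences along a spanning tree, in $[-L/2,L/2]$, as the variables of integration. By dominated convergence the coefficient tends to $B_N$ as $L\to\infty$. Thus (\ref{circle}) gives
\[
B_N=\lim_{L\to\infty}\frac1L\sum_{r|N}\frac{b(e^{-2\pi r/L})}r=\frac4{3\pi}\,\sigma(N).
\]
Since $Z_1(a)=\frac4{3\pi}\sqrt{\pi/a}$, we obtain from (\ref{bN})
\[
\frac{Z_N^c(a)}{Z_1(a)}=\frac{\sigma(N)}{\sqrt N}+O(a).
\]
It remains to multiply by $c_N/c_1$ and to note that $5N^2+\frac N2-\frac{11}2=\frac12(10N+11)(N-1)$. \hfill$\square$

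\section{Appendix}

Here we prove Proposition \ref{p:circle}. Let $Q_N$ be the coefficient of $q^N$ in $\Xi_L(q)$. The right side of (\ref{circle}) is analytic for $|q|<1$, so it suffices to prove (\ref{circle}) as an identity of formal series in $q$. Below, $\oint$ is the integral over the unit torus with respect to the Haar probability measure.

\subsection{An integral over the torus}

Let $\xi=e^{2\pi ix/L}$. The product formula for the sine gives
\[
\prod_{r\in\Z}\frac{c^2+(x+rL)^2}{c'^2+(x+rL)^2}=u^{c'-c}\,\frac{|1-u^c\xi|^2}{|1-u^{c'}\xi|^2}.
\]
When this is applied to (\ref{V}), the prefactors cancel, and
\[
e^{-V^L_{nm}(x)}=\prod_{J\in\J_{nm}}|G_J(\xi)|^2,\qquad
G_J(\xi)=\frac{(1-u^{3J}\xi)(1-u^{3J+2}\xi)^3}{(1-u^{3J+3}\xi)(1-u^{3J+1}\xi)^3}.
\]
By (\ref{w}) and (\ref{V}), $e^{-V_{nn}(x)}\sim(2\pi w_nx)^2$ as $x\to0$. Dividing the last formula with $m=n$ by this relation and letting $x\to0$, we find
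\[
w_n\exp\Big\{-\sum_{r\ge1}V_{nn}(rL)\Big\}=\frac{\gamma_n}L,\qquad
\gamma_n=\frac1{1-u^{3n}}\prod_{J=0}^{n-1}\Big(\frac{1-u^{3J+2}}{1-u^{3J+1}}\Big)^3 .
\]
Hence, by (\ref{HL2}),
\begin{equation}\label{QN}
Q_N=\sum_k\frac1{k!}\sum_{n_1+\dots+n_k=N}\prod_i\gamma_{n_i}
\oint\prod_{i\ne j}\prod_{J\in\J_{n_in_j}}G_J(\xi_i/\xi_j).
\end{equation}
We shall express $Q_N$ through the continuation in $t$ of the single integral
\begin{equation}\label{AN}
A_N(u,t)=\frac1{N!}\oint\frac{\prod_{i\ne j}(1-z_i/z_j)}{\prod_{i,j}(1-tz_i/z_j)}\,\Phi(z),\qquad
\Phi(z)=\prod_{i,j=1}^N\Big(\frac{1-utz_i/z_j}{1-uz_i/z_j}\Big)^3,
\end{equation}
defined at first for $|u|,|t|<1$. We put $A_0=1$.

\subsection{Evaluation of $A_N$}

Let $W=\End(\C^N)^3\oplus\C^N$ and $G=GL_N(\C)$. Let $\C^*$ scale the three matrices, so that their entries are functions of weight $u$. The points $(X_1,X_2,X_3,v)\in W$ for which $v$ is cyclic form an open set with a free action of $G$. The quotient $\mathcal M_N$ is the noncommutative Hilbert scheme \cite{Re}. It is smooth of dimension $2N^2+N$ and projective over the affine cone $\End(\C^N)^3/\!/G$.

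Write $\lambda(E)=\sum_p(-t)^p\Lambda^pE$ for a virtual vector bundle $E$, and let
\[
\chi_N(u,t)=\chi\big(\mathcal M_N,\lambda(T^*\mathcal M_N)\big)
\]
be the $\C^*$-equivariant Euler characteristic. It is a polynomial in $t$. Its coefficients are rational functions of $u$ with no poles in $0<|u|<1$. We use two known theorems.

\smallskip
\textit{Nekrasov's formula} (Okounkov \cite[Section 3]{Ok}). The Hilbert scheme of $N$ points in $\C^3$ is the critical locus of $\Tr X_1[X_2,X_3]$ on $\mathcal M_N$. Its symmetrized virtual structure sheaf $\widehat{\mathcal O}^{vir}$ is given by the Koszul complex, whose class on $\mathcal M_N$ is $(-1)^Nt^{-N^2-N/2}\lambda(T^*\mathcal M_N)$ with $t=u^{-3}$. For equal weights of the three coordinates the theorem states that
\begin{equation}\label{Nek}
\sum_{N\ge0}(-z)^N\chi\big(\mathrm{Hilb}^N\C^3,\widehat{\mathcal O}^{vir}\big)
=\exp\Big\{-\sum_{r\ge1}\frac1r\,\frac{(u^{r/2}+u^{-r/2})^3\,z^r}{(1-u^{3r/2}z^r)(1-u^{-3r/2}z^r)}\Big\}.
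\end{equation}
Denote the right side of (\ref{circle}) by $R(q)$. Putting $z=t^{1/2}q$ and using $(1-t)b(u)=-t(1+u)^3$, we can rewrite (\ref{Nek}) as
\begin{equation}\label{Nek2}
\sum_{N\ge0}t^{-N^2}\chi_N(u,t)\,q^N=\frac{R(q)}{R(tq)},\qquad t=u^{-3}.
\end{equation}

\smallskip
\textit{Non-abelian localization} (\cite{TW}, \cite[Theorem 5.1]{HaL}). Let $S_k$ be the Kirwan--Ness strata of $W$, including the semistable one, with centres $Z_k$, Levi subgroups $G_k$ and one-parameter subgroups $\rho_k$. Decompose the tangent class $W-\mathfrak{gl}_N$ on $Z_k$ as $T^++T^0+T^-$ by the sign of the $\rho_k$-weights, with signs chosen so that $T^+$ is the normal bundle of $S_k$. Then for an equivariant vector bundle $E$
\begin{equation}\label{NAL}
\chi(W,E)^G=\sum_k(-1)^{\mathrm{rk}\,T^+}
\chi\big(Z_k,\,E\otimes\det T^+\otimes\mathrm{Sym}(T^++(T^-)^*)\big)^{G_k}.
\end{equation}
We apply this to each power of $t$ and each $\C^*$-weight separately. All the terms are then finite.

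\begin{lemma}\label{l:A}
The function $A_N(u,t)\prod_{j=1}^N(1-t^j)$ is a polynomial in $t$ whose coefficients are rational in $u$. For $0<u<1$ and $t=u^{-3}$,
\[
\sum_{N\ge0}t^{-N^2}A_N(u,t)\,q^N=R(q).
\]
\end{lemma}

\begin{proof}
Take $E=\lambda(W^*-\mathfrak{gl}_N)$ in (\ref{NAL}). By Weyl's integration formula, the left side is (\ref{AN}) with the additional factor $\prod_i(1-t/z_i)/(1-1/z_i)$, expanded in powers of the $1/z_i$. The integrand of (\ref{AN}) is homogeneous of degree zero, so only the constant term of this factor contributes. Thus the left side equals $A_N$.

For the linearization in which semistable means cyclic, $S_k$ consists of the points at which $v$ generates a subspace of dimension $k$, where $0\le k\le N$. Put $l=N-k$. Then $\rho_k$ scales the second summand of $\C^k\oplus\C^l$, $G_k=GL_k\times GL_l$, and
\[
[Z_k/G_k]=\mathcal M_k\times[\End(\C^l)^3/GL_l].
\]
The tangent class of this stack is $T^0$, and the codimension of $S_k$ is $c=3kl+l-kl=2kl+l$. Both $T^+$ and $(T^-)^*$ have $\rho_k$-weight $1$, and on $Z_k$
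\[
E=\lambda((T^+)^*)\,\lambda((T^0)^*)\,\lambda((T^-)^*).
\]
Only the part of $\rho_k$-weight zero contributes to (\ref{NAL}). The factor $\det T^+$ has weight $c$. It can be compensated only by the top term $(-t)^c\det(T^+)^*$ of $\lambda((T^+)^*)$, and then no other factor of positive weight can occur. So the $k$th term is $t^c\chi(Z_k,\lambda((T^0)^*))^{G_k}$, and
\begin{equation}\label{rec}
A_N=\sum_{k+l=N}t^{2kl+l}\,\chi_k\,A_l .
\end{equation}
The term with $k=0$ is $t^NA_N$. Hence the first assertion follows by induction on $N$.

Now put $t=u^{-3}$ and $\mathcal A(q)=\sum_N t^{-N^2}A_Nq^N$. By (\ref{rec}) and (\ref{Nek2}),
\[
\mathcal A(q)/R(q)=\mathcal A(tq)/R(tq).
\]
Since $t>1$, the series $\mathcal A/R$ equals its constant term, which is $1$.
\end{proof}

\subsection{Continuation to $t>1$}

The next lemma is a version of the string expansion of Heckman and Opdam \cite{HO} and of Borodin and Corwin \cite[Section 3.2]{BC}. For $\mathbf n=(n_1,\dots,n_k)$ denote by $\xi\circ\mathbf n$ the collection of the numbers $t^s\xi_i$ with $1\le i\le k$ and $s=-\frac{n_i-1}2,-\frac{n_i-3}2,\dots,\frac{n_i-1}2$.

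\begin{lemma}\label{l:string}
Let $\Psi$ be a symmetric Laurent polynomial in $z_1,\dots,z_N$. Then
\[
\frac1{N!}\oint\Psi(z)\det\Big[\frac1{1-tz_i/z_j}\Big]_{i,j=1}^N,\qquad|t|<1,
\]
is a rational function of $t$. For $t>1$ this function equals
\[
\sum_k\frac{(-1)^{N-k}}{k!}\sum_{n_1+\dots+n_k=N}\oint\Psi(\xi\circ\mathbf n)
\det\Big[\frac1{1-t^{(n_i+n_j)/2}\xi_i/\xi_j}\Big]_{i,j=1}^k .
\]
\end{lemma}

\begin{proof}
By polarization we may assume that $\Psi=\prod_i h(z_i)$ with a Laurent polynomial $h$.

For $n\ge1$ let $\mathcal B_n$ be the space of band matrices $(Y_{rs})_{r,s\in\Z}$ over $\C(t)$ such that, for each $d$, the sequence $t^{-nr}Y_{r,r+d}$ is constant for large positive $r$ and is constant for large negative $r$. Then $\mathcal B_n\mathcal B_m\subset\mathcal B_{n+m}$. Define $\Tr Y$ as the sum of the diagonal entries, with each of the two geometric tails replaced by its sum as a rational function of $t$. This summation is linear and invariant under shifts of $r$, so $\Tr YY'=\Tr Y'Y$. Consequently $\Det(1+Y)=\exp\Tr\log(1+Y)$ is multiplicative on formal series $Y=\sum_{n\ge1}q^nY_n$ with $Y_n\in\mathcal B_n$.

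Let $K\in\mathcal B_1$ be the matrix of the operator $\phi(z)\mapsto h(z)\phi(tz)$ in the basis $z^r$. Let $\Pi_+$ and $\Pi_-$ be the projections onto $r\ge0$ and $r<0$. The trace of $K^n$ is a multiple of $(1-t^n)^{-1}+t^{-n}(1-t^{-n})^{-1}=0$, so $\Det(1+qK)=1$. From the identity
\[
1+qK\Pi_+=(1+qK)\Big(1+\sum_{n\ge1}(-q)^nK^n\Pi_-\Big)
\]
we get
\[
\Det(1+qK\Pi_+)=\Det\Big(1+\sum_{n\ge1}(-q)^nK^n\Pi_-\Big).
\]
The traces on the left converge for $|t|<1$, and those on the right converge for $t>1$. In these ranges the two sides are, order by order in $q$, the Fredholm determinants on the unit circle of the kernels
\[
\frac{q\,h(z)}{1-tz/z'}\qquad\text{and}\qquad
\sum_{n\ge1}(-1)^{n-1}q^n\,\frac{h(z)h(tz)\cdots h(t^{n-1}z)}{1-t^nz/z'} .
\]
Compare the coefficients of $q^N$ in the two Fredholm series. In the second series move all the contours simultaneously through $|z_i|=t^{-\tau(n_i-1)/2}$, $0\le\tau\le1$. No pole is crossed, since $|t^{n_i}z_i/z_j|=t^{n_i-\tau(n_i-n_j)/2}>1$. The substitution $z_i=t^{-(n_i-1)/2}\xi_i$ completes the proof.
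\end{proof}

By Cauchy's formula, the $N\times N$ determinant in Lemma \ref{l:string} is $t^{N(N-1)/2}$ times the first fraction in (\ref{AN}). We apply the lemma to the Taylor coefficients of $\Phi$ in $u$. These are symmetric Laurent polynomials in $z$ and polynomials in $t$.

The ratios of the elements of the $i$th and the $j$th strings of $\xi\circ\mathbf n$ are $t^s\xi_i/\xi_j$, where $s=-J,\dots,J$ and $J\in\J_{n_in_j}$. The product over $s$ telescopes:
\begin{equation}\label{tele}
\Phi(\xi\circ\mathbf n)=\prod_{i,j}\prod_{J\in\J_{n_in_j}}
\Big(\frac{1-ut^{J+1}\xi_i/\xi_j}{1-ut^{-J}\xi_i/\xi_j}\Big)^3 .
\end{equation}
For fixed $t>1$ this is analytic in $|u|<1$, uniformly on the torus. By the first assertion of Lemma \ref{l:A}, taking Taylor coefficients of $A_N$ in $u$ commutes with the continuation in $t$. Hence, for all $t>1$ and $|u|<1$,
\begin{equation}\label{Astr}
A_N(u,t)=t^{-N(N-1)/2}\sum_k\frac{(-1)^{N-k}}{k!}\sum_{n_1+\dots+n_k=N}\oint\Phi(\xi\circ\mathbf n)
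\det\Big[\frac1{1-t^{(n_i+n_j)/2}\xi_i/\xi_j}\Big].
\end{equation}

Put $t=u^{-3}$ and $d=\sum_{i,j}\min(n_i,n_j)$. Then $d$ is the number of triples $(i,j,J)$ in (\ref{tele}). Moreover, $d\equiv N\pmod 2$ and $\sum_{i,j,J}(2J+1)=N^2$. In the numerator of (\ref{tele}) we write
\[
(1-ut^{J+1}\xi_i/\xi_j)^3=-t^{3J+2}(\xi_i/\xi_j)^3(1-u^{3J+2}\xi_j/\xi_i)^3 ,
\]
which gives
\[
\Phi(\xi\circ\mathbf n)=(-1)^Nt^{(3N^2+d)/2}\prod_{i,j}\prod_{J\in\J_{n_in_j}}
\Big(\frac{1-u^{3J+2}\xi_i/\xi_j}{1-u^{3J+1}\xi_i/\xi_j}\Big)^3 .
\]
By Cauchy's formula, the determinant in (\ref{Astr}) equals
\[
(-1)^kt^{-(N+d)/2}\prod_i\frac1{1-u^{3n_i}}
\prod_{i\ne j}\prod_{J\in\J_{n_in_j}}\frac{1-u^{3J}\xi_i/\xi_j}{1-u^{3J+3}\xi_i/\xi_j}.
\]
Substitute these two expressions into (\ref{Astr}). The signs cancel and the powers of $t$ add up to $N^2$. Comparing with (\ref{QN}), we obtain
\[
A_N(u,t)=t^{N^2}Q_N,\qquad t=u^{-3}.
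\]
Now Lemma \ref{l:A} gives $\sum_NQ_Nq^N=R(q)$, which is (\ref{circle}). \hfill$\square$

\end{document}
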